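\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{Global existence, blow-up and stability of resonant relativistic dissipatons in the Majorana type spinor model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\maketitle

\begin{abstract}
By combining Hankel determinants with a Marchenko type linearization, a necessary and sufficient condition for global existence is derived for the integrable Majorana-Thirring model. The initial data coincide with multi-dissipaton solutions outside a bounded interval, and have arbitrary size and sign inside it. The solution exists for all positive times exactly when an explicit chain of B\"acklund transformations of the data terminates. Otherwise it blows up in finite time. For a perturbation of a resonant process with any numbers of incoming and outgoing dissipatons, the global solutions form a family with two arbitrary functions. All of them converge exponentially to the outgoing dissipatons of the unperturbed process, without phase shifts or radiation. No nontrivial perturbation of this kind is regular in both time directions.
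\end{abstract}

\section{Introduction}

Solitons of the KdV and NLS equations owe their physical importance to two properties: they survive collisions, and they emerge from general initial data. Dissipatons \cite{P97} behave differently in collisions. Their components grow and decay exponentially, only products of the components are localized, and they can fuse or split. They first appeared in a reaction-diffusion system connected with Jackiw-Teitelboim gravity \cite{MPS97}, \cite{MPS98}, and they underlie the resonant solitons of the NLS equation with quantum potential \cite{PL02}. Resonances of any number of solitons, forming web type patterns, were described by Hankel determinants for the KP equation in \cite{BK} and for the two-dimensional Toda lattice in \cite{MB}.

A relativistic model with dissipatons, a real form of the massive Thirring model, was introduced by Pashaev and Lee \cite{PL22}. They constructed one dissipaton and showed that the conservation laws allow fusion of two dissipatons with equal masses and opposite velocities. Pashaev \cite{P22} then obtained the two dissipaton solution and confirmed this process. Determinant solutions of the Thirring and related Fokas-Lenells systems can be found in \cite{CF}, \cite{LWZ}. These are special solutions with finitely many parameters. For the ordinary complex Thirring model much more is known, including global existence for all data of finite charge \cite{Candy} and soliton resolution for suitable classes of data \cite{Saalmann}, \cite{HLQ}. That theory does not apply to the real model, whose charge is indefinite and whose linearization is tachyonic \cite{P22}. To our knowledge, it has remained open whether a relativistic dissipaton, or a resonance, survives a change of the initial data.

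Here we answer this question for all localized changes, with no assumption on their size or sign and for any number of dissipatons. There are exactly two possibilities. If the data satisfy two explicit differential constraints and finitely many positivity conditions, the solution is global in the future, and the resonant process ends with the same dissipatons at the same positions. In every other case the solution blows up in finite time. The criterion also covers data which join two different multi-dissipaton solutions. The determinant identities and the operator calculus that we use are classical, and are credited below. The new results are the criterion (Theorem \ref{main}), in particular its necessity, and the asymptotic and rigidity statements (Theorems \ref{resol} and \ref{eternal}).

In Section 2 we review the model and write its determinant solutions. In Section 3 we construct the global solutions and formulate the criterion. Section 4 gives a linearization by Hankel operators, which is used in Section 5 to prove that all other solutions blow up. In Section 6 we find the outgoing dissipatons and discuss stability of resonances.

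\section{Majorana-Thirring model and dissipaton webs}

\subsection{The model}

Let $T,X$ be the laboratory coordinates, and $u=(T+X)/2$, $v=(T-X)/2$. The model of \cite{PL22} for four real fields is
\begin{equation}
\partial_v p^\pm=\pm(q^\pm+\sigma p^\pm),\qquad
\partial_u q^\pm=\pm(p^\pm+\rho\, q^\pm),\label{model}
\end{equation}
with densities $\rho=p^+p^-$, $\sigma=q^+q^-$ and conserved mass $M=\int(\rho+\sigma)\,dX$. It is invariant under the reflection
\begin{equation}
X\to -X,\qquad p^\pm\leftrightarrow q^\pm .\label{refl}
\end{equation}
All data and solutions below are $C^\infty$. We use the standard local theory of semilinear hyperbolic systems. A solution exists locally and continues as long as it is bounded. It is determined by its Cauchy data in their domain of dependence. On a characteristic rectangle it is determined by $p^\pm$ on a side $v=\mathrm{const}$ and $q^\pm$ on a side $u=\mathrm{const}$.

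\subsection{Bilinear form and Hankel determinants}

Let $F$ be any solution of the linear equation
\begin{equation}
F_{uv}=F.\label{lin}
\end{equation}
We put $F_k=\partial_v^kF$ and $F_{-k}=\partial_u^kF$ for $k\ge0$, so that $\partial_vF_k=F_{k+1}$ and $\partial_uF_k=F_{k-1}$ for all integers $k$. Any two consecutive functions $F_k,F_{k+1}$ can be prescribed freely at $T=0$, and they determine $F$. Define
\begin{equation}
\cM_k^{(m)}=(F_{m+i+j})_{i,j=0}^{k-1},\qquad \tau_k^{(m)}=\det\cM_k^{(m)},\qquad \tau_0^{(m)}=1,\quad\tau_{-1}^{(m)}=0 .
\end{equation}
These are the molecule type tau functions of the Toda and relativistic Toda lattices \cite{HIK}, \cite{OKMS}. Since $\tau_k^{(m)}$ is the Wronskian $W(F_m,\dots,F_{m+k-1})$ in $v$, we can apply Jacobi's identity
$$D_v\,W(\Phi,\psi)\cdot W(\Phi,\chi)=W(\Phi,\chi,\psi)\,W(\Phi),$$
where $D$ is the Hirota derivative and $\Phi$ is a list of functions. It gives
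\begin{align}
D_v\,\tau_k^{(m+1)}\cdot\tau_k^{(m)}&=\tau_{k+1}^{(m)}\tau_{k-1}^{(m+1)},\label{J1}\\
D_v\,\tau_{k+1}^{(m)}\cdot\tau_k^{(m+2)}&=\tau_{k+1}^{(m+1)}\tau_k^{(m+1)},\label{J2}\\
D_v\,\tau_{k+1}^{(m)}\cdot\tau_k^{(m+1)}&=\tau_{k+1}^{(m+1)}\tau_k^{(m)}.\label{J3}
\end{align}
The choices of $(\Phi;\chi,\psi)$ are, respectively, $(F_{m+1},\dots,F_{m+k-1};F_m,F_{m+k})$, $(F_{m+1},\dots,F_{m+k};1,F_m)$ and $(F_m,\dots,F_{m+k-1};1,F_{m+k})$. The symmetry $u\leftrightarrow v$, $F_k\to F_{-k}$ turns the first two identities into
\begin{equation}
D_u\,\tau_k^{(m)}\cdot\tau_k^{(m+1)}=\tau_{k+1}^{(m-1)}\tau_{k-1}^{(m+2)},\qquad
D_u\,\tau_{k+1}^{(m)}\cdot\tau_k^{(m)}=\tau_{k+1}^{(m-1)}\tau_k^{(m+1)}.\label{J4}
\end{equation}
We also need the classical Toda identities
\begin{equation}
\partial_v^2\ln\tau_k^{(m)}=\frac{\tau_{k+1}^{(m)}\tau_{k-1}^{(m)}}{(\tau_k^{(m)})^2},\qquad
\partial_u\partial_v\ln\tau_k^{(m)}=-\frac{\tau_{k+1}^{(m-1)}\tau_{k-1}^{(m+1)}}{(\tau_k^{(m)})^2}.\label{toda}
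\end{equation}

For $p^\pm=g^\pm/f^\mp$, $q^\pm=h^\pm/f^\pm$, system (\ref{model}) follows from the bilinear equations \cite{PL22}
\begin{gather*}
\pm D_v\,g^\pm\cdot f^\pm=h^\pm f^\mp,\qquad \pm D_u\,h^\pm\cdot f^\mp=g^\pm f^\pm,\\
D_v\,f^+\cdot f^-=h^+h^-,\qquad D_u\,f^+\cdot f^-=-g^+g^- .
\end{gather*}
Comparing them with (\ref{J1}), (\ref{J2}), (\ref{J4}), we obtain for every $n\ge 0$ the \emph{determinant solution of order $n$},
\begin{equation}
p^+=\frac{\tau_{n+1}^{(-1)}}{\tau_n^{(0)}},\quad
q^+=\frac{\tau_{n+1}^{(0)}}{\tau_n^{(1)}},\quad
p^-=\frac{\tau_{n-1}^{(2)}}{\tau_n^{(1)}},\quad
q^-=\frac{\tau_{n-1}^{(1)}}{\tau_n^{(0)}},\label{det}
\end{equation}
valid where $f^+=\tau_n^{(1)}$ and $f^-=\tau_n^{(0)}$ do not vanish. By (\ref{J1}) and (\ref{J3})--(\ref{toda}) it satisfies
\begin{gather}
\partial_v\ln(f^+/f^-)=\sigma,\qquad \partial_u\ln(f^+/f^-)=-\rho,\qquad
\partial_u\partial_v\ln f^\pm=-q^\pm p^\mp,\label{logs}\\
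\partial_vq^-=-\tau_{n-1}^{(0)}f^+/(f^-)^2,\qquad \partial_v^2\ln f^-=-q^+\partial_vq^- .\label{logs2}
\end{gather}

We call (\ref{det}) \emph{definite} on a set if $\cM_n^{(0)}$ and $\cM_n^{(1)}$ are positive definite there. On a connected set it suffices that this holds at one point and that $f^\pm$ have no zeros. For a definite solution with $n\ge1$ we have $p^-,q^->0$, because their numerators are principal minors of these matrices. Reflection (\ref{refl}) preserves the class of definite solutions of order $n$, acting by $F_k(u,v)\to F_{2n-1-k}(v,u)$.

\subsection{Dissipaton webs}

Put $\theta(a)=u/a+av$ and take
\begin{equation}
F=\sum_{i=1}^Nw_ie^{\theta(a_i)},\qquad 0<a_1<\dots<a_N,\quad w_i>0,\quad 1\le n<N.\label{web}
\end{equation}
By the Cauchy-Binet formula
\begin{equation}
\tau_k^{(m)}=\sum_{|I|=k}\ \prod_{\substack{i<j\\ i,j\in I}}(a_i-a_j)^2\prod_{i\in I}w_ia_i^me^{\theta(a_i)},\label{CB}
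\end{equation}
so (\ref{det}) is definite in the whole plane and all four fields are positive. We call it a \emph{web} of order $n$.

For $N=2$, $n=1$ and exponents $b<c$ this is the dissipaton of \cite{PL22} with $a_1^-=b$, $a_1^+=c$. We denote it by $[b,c]$. Its velocity, rest mass and mass integral are
$$\frac{bc-1}{bc+1},\qquad m_0=\frac{2(c-b)}{\sqrt{bc}},\qquad M=2\ln\frac cb .$$
In general, comparison of the terms of (\ref{CB}), as in \cite{BK}, \cite{MB}, shows that $N-n$ incoming dissipatons $[a_i,a_{i+n}]$ turn into $n$ outgoing ones $[a_k,a_{N-n+k}]$. The symmetric fusion of \cite{PL22}, \cite{P22} is the case $N=3$, $n=1$ with exponents $(e^{-2\mu},1,e^{2\mu})$.

\section{Cauchy problem with dissipaton tails}

We say that initial data have \emph{dissipaton tails} if, for some $\ell>0$, they coincide for $X\ge\ell$ with a web of order $n$, and for $X\le-\ell$ with a web of order $n'$. The right web is generated by $F^R$ with parameters $(a_i,w_i)$, $i\le N$, and the left one by $F^L$ with parameters $(a_i',w_i')$, $i\le N'$. On $[-\ell,\ell]$ the four fields are arbitrary smooth real functions.

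\subsection{B\"acklund transformation}

On initial data with $p^-,q^->0$ we define a transformation $\cB$ by
\begin{equation}
\begin{aligned}
\tilde p^+&=\frac1{q^-},&\qquad
\tilde p^-&=q^-\Big(\sigma+\frac{q^-}{p^-}-\frac{p^-}{q^-}-2\partial_X\ln p^-\Big),\\
\tilde q^+&=\frac1{p^-},&
\tilde q^-&=p^-\Big(\rho+\frac{p^-}{q^-}-\frac{q^-}{p^-}+2\partial_X\ln q^-\Big).
\end{aligned}\label{back}
\end{equation}
It is local in $X$. It is also injective: $\tilde p^+,\tilde q^+$ give $q^-,p^-$, and then $\tilde p^-,\tilde q^-$ give $\sigma,\rho$. It represents a step along the lattice index $n$; a related lattice representation of the Fokas-Lenells equation appears in \cite{Veks}.

If a solution (\ref{det}) of order $n\ge1$ has $p^-,q^->0$, then $\cB$ maps it to the solution of order $n-1$ generated by $F_1$. Indeed, the formulas for $\tilde p^+,\tilde q^+$ are read off from (\ref{det}). The equations for these two fields then determine $\tilde\rho$ and $\tilde\sigma$. Eliminating time derivatives by the equations for $p^-,q^-$ and by $\partial_u-\partial_v=2\partial_X$, we get (\ref{back}).

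Definiteness is inherited, since $\cM_{n-1}^{(1)}$ and $\cM_{n-1}^{(2)}$ are diagonal blocks of $\cM_n^{(1)}$ and $\cM_n^{(0)}$. Thus $\cB$ can be applied to a definite solution exactly $n$ times, with the result
\begin{equation}
p^+=F_{n-1},\qquad q^+=F_n,\qquad p^-=q^-=0.\label{bottom}
\end{equation}
In particular, \emph{a definite solution determines $n$ and $F$ locally and uniquely}.

Conversely, suppose that $\cB$ can be applied $n$ times to data with dissipaton tails, and that the result has $p^-=q^-=0$. Define $F$ by (\ref{bottom}) at $T=0$. We claim that for $k=0,\dots,n$ the data after $n-k$ steps are those of order $k$ generated by $F_{n-k}$, with positive denominators.

Assume this for $k-1$. The components $p^+,q^+$ at that stage are reciprocals of positive functions, so their numerators $\tau_k^{(n-k)}$, $\tau_k^{(n-k+1)}$ are positive. Hence the data of order $k$ generated by $F_{n-k}$ are well defined, have $p^-,q^->0$, and are mapped by $\cB$ to that stage. Injectivity proves the claim. For $k=n$ we get $f^\pm>0$ on the initial line. By locality $F=F^R$ for $X\ge\ell$, so the data are definite on the whole line.

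\subsection{Global existence}

Equation (\ref{lin}) has a comparison principle: for any solution $Y$,
\begin{equation}
Y_m,\,Y_{m+1}>0\ \text{ at } T=0\quad\Longrightarrow\quad Y_m,\,Y_{m+1}>0\ \text{ for } T\ge0.\label{comp}
\end{equation}
This holds because $\partial_vY_m=Y_{m+1}$ and $\partial_uY_{m+1}=Y_m$. In the backward light cone of any point, both functions increase along their characteristics up to the first time at which one of them vanishes, so there is no such time.

For a constant vector $\xi\ne0$, the function $Y=\sum\xi_i\xi_jF_{i+j}$ solves (\ref{lin}), and $Y_m=\xi^T\cM_n^{(m)}\xi$. By (\ref{comp}), data which are definite at $T=0$ give a solution (\ref{det}) which is definite, hence smooth, for all $T\ge0$. Our main result is that there are no other global solutions.

\begin{thm}\label{main}
For smooth data with dissipaton tails, the following are equivalent.
\begin{enumerate}
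\item[(a)] System (\ref{model}) has a smooth solution for all $T\ge0$.
\item[(b)] The data are given by (\ref{det}) for some solution $F$ of (\ref{lin}), and $\cM_n^{(0)}$, $\cM_n^{(1)}$ are positive definite at $T=0$.
\item[(c)] Transformation (\ref{back}) can be applied to the data $n$ times in succession, and the result has $p^-=q^-=0$.
\end{enumerate}
If they hold, then $n'=n$ and the solution is (\ref{det}) for all $T\ge0$. If they fail, the solution has a finite lifespan $T_*$, and $|\rho|+|\sigma|$ is unbounded on the set $0\le T<T_*$, $|X|\le\ell+T$.
\end{thm}

We have proved (b)$\Leftrightarrow$(c) and (b)$\Rightarrow$(a). The equality $n'=n$ follows from uniqueness of the order on the left tail. The last sentence follows from local theory: outside $|X|\le\ell+T$ the solution is a web, and bounded $\rho,\sigma$ make (\ref{model}) a linear system with bounded coefficients. The implication (a)$\Rightarrow$(b) is proved in Sections 4 and 5.

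For $n=1$, which includes a single dissipaton and fusion of any number of dissipatons into one, the criterion reads $p^-,q^->0$ and
\begin{equation}
p^+p^-=\frac{q^-}{p^-}-\frac{p^-}{q^-}-2\partial_X\ln q^-,\qquad
q^+q^-=\frac{p^-}{q^-}-\frac{q^-}{p^-}+2\partial_X\ln p^- .
\end{equation}
Here $p^-$ and $q^-$ are arbitrary positive functions with the prescribed tails, and $q^-=1/F$, $p^-=1/F_v$ is a substitution of Cole-Hopf type. For any $n$, condition (b) is convex in $F$. It is preserved when we add to $F_0,F_1$ at $T=0$ two smooth functions, supported in $[-\ell,\ell]$ and small in $C^{2n-2}$.

\section{Linearization by Hankel operators}

To treat arbitrary data we need a formula with two solutions of the linear equation. We use P\"oppe's product rule for Hankel operators \cite{Poppe}, \cite{DMS}. Linearization of the Thirring system by integral equations goes back to \cite{NCQL}. We verify the version needed here, which admits exponentially growing fields.

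\subsection{Operator solution}

Let $G_k,H_k$ be smooth on a region $u\ge u_0$, $v\le v_1$, with
$$\partial_vG_k=G_{k+1},\quad\partial_uG_k=G_{k-1},\quad\partial_vH_k=-H_{k+1},\quad\partial_uH_k=-H_{k-1}.$$
We assume that for $v\le v_*$ the $G_k$ are combinations of $e^{\theta(a_i)}$, $i>n$, and the $H_k$ are combinations of $e^{-\theta(a_j)}$, $j\le n$. Fix $\nu\in(a_n,a_{n+1})$. Let $E_\pm$ be the spaces of functions $\chi$ with $e^{\mp\nu y}\chi\in L^2(-\infty,0)$, paired by $\la\chi,\psi\ra=\int_{-\infty}^0\chi\psi\,dy$.

At a point $(u,v)$ we regard $G_k$ and $H_k$ as the vectors $G_k(u,v+y)\in E_+$ and $H_k(u,v+y)\in E_-$. Let $A_k:E_-\to E_+$ and $B_k:E_+\to E_-$ be the symmetric Hilbert-Schmidt operators with kernels $G_k(u,v+y+y')$ and $H_k(u,v+y+y')$. We have $(A_k\chi)(0)=\la G_k,\chi\ra$ and $(B_k\chi)(0)=\la H_k,\chi\ra$. With a prime for $d/dy$, integration by parts gives
\begin{equation}
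A_k\chi'=\chi(0)G_k-A_{k+1}\chi,\qquad B_k\chi'=\chi(0)H_k+B_{k+1}\chi .\label{parts}
\end{equation}
Put $\Omega_+=A_2B_1$ and $\Omega_-=A_1B_2$. In each of the following kernels the integrand is a total derivative, so
\begin{equation}
\begin{gathered}
\Omega_+-\Omega_-=G_1\otimes H_1,\qquad
\partial_v\Omega_+=G_2\otimes H_1,\qquad\partial_u\Omega_+=-G_1\otimes H_0,\\
\partial_v\Omega_-=G_1\otimes H_2,\qquad\partial_u\Omega_-=-G_0\otimes H_1,
\end{gathered}\label{rank}
\end{equation}
where $(G\otimes H)\chi=G\la H,\chi\ra$. Let $f_\pm=\det(1+\Omega_\pm)$. Where $f_\pm\neq0$ we define $R_\pm=(1+\Omega_\pm)^{-1}$, $\kappa=f_+/f_-$, and
$$P^+=R_-G_0,\qquad Q^+=R_+G_1,\qquad P^-=R_+^TH_0,\qquad Q^-=R_-^TH_1 .$$

\begin{lem}\label{oper}
Where $f_\pm>0$, the functions $p^\pm=P^\pm(0)$, $q^\pm=Q^\pm(0)$ solve (\ref{model}), and
\begin{gather}
\partial_u\partial_v\ln f_+=-q^+p^-,\qquad\partial_u\ln\kappa=-\rho,\label{oplog}\\
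G_2(0)=\kappa\,\partial_vq^++\la G_2,B_1R_+G_2\ra,\qquad
H_1(0)=q^-/\kappa+\la H_1,A_2R_+^TH_1\ra .\label{direct}
\end{gather}
\end{lem}

\noindent\emph{Proof.} The first relation in (\ref{rank}) gives
$$\kappa=1+\la G_1,Q^-\ra,\quad \kappa^{-1}=1-\la H_1,Q^+\ra,\quad R_-G_1=\kappa Q^+,\quad R_+^TH_1=Q^-/\kappa,$$
$$R_+G_0=P^+-Q^+\la H_1,P^+\ra,\qquad R_-^TH_0=P^-+Q^-\la G_1,P^-\ra .$$
Differentiating the resolvents by the other relations in (\ref{rank}), we find
\begin{equation}
\begin{aligned}
\partial_uQ^\pm&=\pm(P^\pm+rQ^\pm),& r&=\la H_0,Q^+\ra-\la H_1,P^+\ra,\\
\partial_vP^+&=\kappa\,(1-\la H_2,P^+\ra)\,Q^+,&\quad
\partial_vP^-&=-\kappa^{-1}(1+\la G_2,P^-\ra)\,Q^-,
\end{aligned}\label{der}
\end{equation}
and $\partial_vQ^+=R_+G_2/\kappa$. It remains to compute the scalar coefficients.

Differentiate $P^+=G_0-A_1B_2P^+$ and $P^-=H_0-B_1A_2P^-$ in $y$, and use (\ref{parts}). The result is
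$$(P^+)'=Q^++p^+R_+A_2H_1,\qquad (P^-)'=-Q^-+p^-R_-^TB_2G_1 .$$
Pair the first identity with $H_k$, $k=0,1$. We have
\begin{gather*}
\la H_k,(P^+)'\ra=H_k(0)p^++\la H_{k+1},P^+\ra,\\
\la H_k,R_+A_2H_1\ra=(B_1A_2R_+^TH_k)(0)=H_k(0)-(R_+^TH_k)(0).
\end{gather*}
Therefore $r=p^+p^-$ and $\kappa(1-\la H_2,P^+\ra)=1+p^+q^-$. Pair the second identity with $G_1$. Since $\la G_1,R_-^TB_2G_1\ra=G_1(0)-\kappa q^+$, we obtain $1+\la G_2,P^-\ra=\kappa(1+q^+p^-)$. Now (\ref{der}) at $y=0$ is system (\ref{model}).

Next, $\partial_u\ln f_+=-\la H_0,Q^+\ra$ and $\partial_u\ln f_-=-\la H_1,P^+\ra$. Their difference is $-r$, and
$$\partial_v\la H_0,Q^+\ra=-\la H_1,Q^+\ra+\kappa^{-1}\la G_2,P^-\ra=q^+p^- .$$
This proves (\ref{oplog}). Finally, (\ref{direct}) consists of the relations $R_+G_2=\kappa\,\partial_vQ^+$ and $R_+^TH_1=Q^-/\kappa$, evaluated at $y=0$. \hfill$\Box$

\subsection{Finite rank reduction}

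Let $\Pi(z)=\prod_{j\le n}(z-a_j)$ and $\lambda=1/(a_1\cdots a_n)$. To a solution $F$ of (\ref{lin}) with $F=F^R$ for $v\le v_*$ we assign
\begin{equation}
G_k=\lambda\,\Pi(\partial_v)^2F_{k-1},\qquad
H^0_k=\sum_{j\le n}a_j^k\eta_j,\quad \eta_j=\frac{e^{-\theta(a_j)}}{\lambda w_ja_j^2\,\Pi'(a_j)^2}.\label{GH}
\end{equation}
We write $G^0$ for the function $G$ assigned to $F^R$ itself. Every $G$ which equals $G^0$ for $v\le v_*$ comes from a unique such $F$. Indeed, $\hat F=F-\sum_{j\le n}w_je^{\theta(a_j)}$ is recovered from $G$ by the operators
$$(\partial_v-a_j)^{-1}\chi=\int_{-\infty}^0e^{-a_jy}\chi(v+y)\,dy .$$

\begin{lem}\label{finite}
For the kernels $G$, $H=H^0$ in (\ref{GH}), $f_+$ and $f_-$ are positive multiples of $\tau_n^{(1)}$ and $\tau_n^{(0)}$. If they are positive throughout the region, then (\ref{det}) is definite there and coincides with the solution of Lemma \ref{oper}.
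\end{lem}

\noindent\emph{Proof.} Put $e_j=e^{-a_jy}$ and $\Pi_j(z)=\Pi(z)/(z-a_j)$. Let $S$ be the invertible matrix whose rows are the coefficients of the polynomials $\Pi_j$. Then $B_k=\sum_j\eta_ja_j^k\,e_j\otimes e_j$, and
\begin{align*}
(S\cM_n^{(m)}S^T)_{ij}&=\Pi_i(\partial_v)\Pi_j(\partial_v)F_m\\
&=\delta_{ij}w_ja_j^m\Pi'(a_j)^2e^{\theta(a_j)}+\lambda^{-1}\la e_i,A_{m+1}e_j\ra .
\end{align*}
So on the span of the $e_j$, the operators $1+B_1A_2$ and $1+B_2A_1$ have the matrices
$$\mathrm{diag}(\lambda\eta_ja_j)\,S\cM_n^{(1)}S^T,\qquad \mathrm{diag}(\lambda\eta_ja_j^2)\,S\cM_n^{(0)}S^T .$$
This proves the first claim, and definiteness follows by connectedness.

The coordinates of $P^-$ and $Q^-$ in the basis $e_j$ are $(S\cM_n^{(m)}S^T)^{-1}(1/(\lambda a_j))_j$, with $m=1$ and $m=0$ respectively. The vector $(1/(\lambda a_j))_j$ is $(-1)^{n-1}$ times the first column of $S$, and the last column of $S$ is $(1,\dots,1)^T$. Hence the sum of the coordinates is
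$$(-1)^{n-1}\big((\cM_n^{(m)})^{-1}\big)_{n-1,0}=\tau_{n-1}^{(m+1)}/\tau_n^{(m)} .$$
Thus the two solutions have the same $p^-,q^->0$. The equations for these fields determine $\rho$ and $\sigma$, hence also $p^+$ and $q^+$. \hfill$\Box$

\section{Necessity of the determinant form}

Assume (a) of Theorem \ref{main}, and put $u_0=\ell$, $v_*=-\ell/2$. For $v\le v_*$, $T\ge0$ the solution is the right web. Continuing it by this web, we get a smooth solution on the half-plane $u\ge u_0$.

Call $v_0\ge v_*$ \emph{admissible} if on $u\ge u_0$, $v\le v_0$ this solution is a definite determinant solution of order $n$. The function $F$ is then unique and equals $F^R$ for $v\le v_*$. The value $v_*$ is admissible. We show in Sections 5.1--5.3 that all larger values are admissible too.

\subsection{Passing to the limit}

Suppose that all values in $[v_*,v_0)$ are admissible. By (\ref{logs}) and (\ref{logs2}), $\partial_v^2\ln f^-$ and $\partial_v\ln(f^+/f^-)$ are polynomials in the given fields and their derivatives. So $f^\pm$ extend smoothly to $v=v_0$ and remain positive. By (\ref{logs2}), $\tau_{n-1}^{(0)}$ extends smoothly as well.

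Since $\partial_v\cM_n^{(0)}=\cM_n^{(1)}$ is positive definite, each $\tau_k^{(0)}$ with $k\le n$ is bounded below by its positive value at $v=v_*$. The first identity in (\ref{toda}) expresses $\tau_{k-1}^{(0)}$ through $\tau_k^{(0)}$, with denominator $\tau_{k+1}^{(0)}$. Descending in $k$, we find that $F=\tau_1^{(0)}$ extends smoothly to $v=v_0$. Hence $v_0$ is admissible.

\subsection{Continuation of the kernels}

Now let $v_0$ be admissible. By Lemma \ref{finite}, for $v\le v_0$ the solution is represented by the kernels (\ref{GH}). We continue this representation to $v\le v_1=v_0+\delta$, allowing $H$ to differ from $H^0$.

On the line $u=u_0$, regard (\ref{direct}) as equations for $G_2$ and $H_1$ on $[v_0,v_1]$. Here $q^\pm$ are the given fields, and $G_1$ is the primitive of $G_2$ vanishing at $-\infty$. The right-hand sides depend on the unknowns only through the translates $G_2(v+y)$, $H_1(v+y)$, $y\le0$. As long as $f_\pm\ne0$, they are smooth functions of these translates in the norms $\|(1+|y|)^{1/2}\chi\|_{E_\pm}$, which dominate the Hilbert-Schmidt norms.

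Consider continuous continuations which stay within distance $1$ of their values at $v_0$. Their translates tend to the translates at $v_0$ as $\delta\to0$. Two continuations at uniform distance $d$ have translates at distance at most $C\sqrt\delta\,d$. So for small $\delta$ the equations define a contraction, and $f_\pm>0$ for its fixed point. The same argument works in every $C^k$, on a possibly shorter interval. The highest derivative obeys a linear Volterra equation, so by Gronwall's inequality the $C^k$ solution continues up to $v_1$. Thus the continuations are smooth.

Write $G=G^0+\tilde G$ and $H=H^0+\tilde H$. Let $J\chi(v)=\int_{v_*}^v\chi$. For $u\ge u_0$ define
\begin{equation}
\tilde G_1(u)=e^{(u-u_0)J}\tilde G_1(u_0),\qquad \tilde H_1(u)=e^{(u-u_0)J}\tilde H_1(u_0),\label{evol}
\end{equation}
with $\tilde G_0=J\tilde G_1$ and $\tilde H_0=-J\tilde H_1$. These kernels satisfy the assumptions of Section 4.1 and agree with the previous ones for $v\le v_0$. In particular $\tilde H=0$ for $v\le v_0$. In the uniform norm $\|J^k\|\le L^k/k!$, where $L=v_1-v_*$. Hence
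\begin{equation}
\|e^{tJ}\|\le e^{2\sqrt{L|t|}}\qquad\text{for both signs of } t.\label{volt}
\end{equation}
Since $J$ commutes with $\partial_v$ on smooth functions vanishing for $v\le v_*$, all $v$-derivatives of $\tilde G_1,\tilde H_1$ are $O(e^{\varepsilon u})$ for every $\varepsilon>0$.

The solution of Lemma \ref{oper} has the given $p^\pm$ on $v=v_0$. By (\ref{direct}) it has the given $q^-$ and $\partial_vq^+$ on $u=u_0$, hence also the given $q^+$. So it coincides with the given solution on every rectangle $[u_0,u')\times[v_0,v_1]$ on which $f_\pm>0$. On such a rectangle the right-hand sides of (\ref{oplog}) are bounded. Therefore $\ln f_+$ and $\ln\kappa$ are bounded, and $f_\pm$ cannot vanish at $u=u'$. We conclude that
\begin{equation}
f_\pm>0\qquad\text{for all } u\ge u_0,\ v\le v_1,\label{fpos}
\end{equation}
and that the operator formula represents the given solution in this whole region.

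\subsection{Vanishing of the additional kernel}

We show that (\ref{fpos}) forces $\tilde H=0$. The idea is that the largest exponential in $G$ multiplies $\tilde H$ in both determinants. They can both stay positive only if $\tilde H$ decays exponentially in $u$, and this contradicts (\ref{volt}).

Put $a=a_{n+1}$, $\theta=\theta(a)$ and $\phi(y)=e^{ay}$. Choose $0<\omega<1/a$ with $\omega\le1/a_n-1/a$ and, if $N\ge n+2$, also $\omega\le1/a-1/a_{n+2}$. Let $\gamma=\lambda w_{n+1}a\,\Pi(a)^2>0$. For $v\in[v_0,v_1]$ and $k=1,2$ we have, in Hilbert-Schmidt norms,
\begin{align*}
A_k&=\gamma a^{k-2}e^\theta\,\phi\otimes\phi+\hat A_k,&\|\hat A_k\|&\le Ce^{u/a-\omega u},\\
B_k&=B_k^0+\tilde B_k,&\|B_k^0\|&\le Ce^{-u/a-\omega u},
\end{align*}
where $B_k^0,\tilde B_k$ correspond to $H^0,\tilde H$. Introduce
$$\psi(u,v)=\gamma e^\theta\la\phi,\tilde B_1\phi\ra=\gamma e^{u/a}\int_{-\infty}^v(v-s)\,e^{as}\tilde H_1(u,s)\,ds .$$
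It vanishes for $v\le v_0$. Differentiation and integration by parts give
\begin{equation}
\psi_{vv}=\gamma e^\theta\tilde H_1,\qquad \gamma a^{-1}e^\theta\la\phi,\tilde B_2\phi\ra=\psi-\psi_v/a .\label{psi}
\end{equation}

Let $K=2e^{a\delta}+1$. Suppose that for some $u$ and some $v'\in[v_0,v_1]$ we have $|\psi(u,\cdot)|\le K$ on $(-\infty,v']$. We use the Landau-Kolmogorov inequality on this half-line,
$$\|\partial^j\psi\|_\infty\le C_k\|\psi\|_\infty^{1-j/k}\|\partial^k\psi\|_\infty^{j/k},\qquad 0<j<k .$$
By Section 5.2, $\|\partial^k\psi\|_\infty\le C_ke^{2u/a}$ for every $k$. Fix $k\ge24/(a\omega)$. The second and third derivatives of $\psi$ are then $O(e^{\omega u/4})$, and (\ref{psi}) yields
\begin{equation}
|\tilde H_1|+|\tilde H_2|+\|B_1\|+\|B_2\|\le Ce^{-u/a+\omega u/4},\qquad v_0\le v\le v',\label{small}
\end{equation}
with $C$ independent of $u$ and $v'$. In particular, $\hat A_2B_1$ and $\hat A_1B_2$ have trace norms $O(e^{-3\omega u/4})$. Separating the rank one term, we get for large $u$
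\begin{align*}
\frac{f_+}{\det(1+\hat A_2B_1)}&=1+\gamma e^\theta\la\phi,B_1(1+\hat A_2B_1)^{-1}\phi\ra=1+\psi+O(e^{-\omega u/2}),\\
\frac{f_-}{\det(1+\hat A_1B_2)}&=1+\psi-\psi_v/a+O(e^{-\omega u/2}).
\end{align*}
The denominators are close to $1$. So for $u\ge u_1$, with $u_1$ independent of $v'$, (\ref{fpos}) implies
$$\psi+2>0,\qquad\psi_v<a(\psi+2)\qquad\text{on }[v_0,v'] .$$
Since $\psi=0$ at $v_0$, we obtain $0<\psi+2\le2e^{a\delta}$, and hence $|\psi|\le K-1$.

This improves the assumed bound. By continuity in $v'$, starting from $v'=v_0$, the bound and (\ref{small}) hold with $v'=v_1$ for every $u\ge u_1$. Thus $\tilde H_1(u)$ decays exponentially, and by (\ref{evol}), (\ref{volt}),
$$\tilde H_1(u_0)=e^{-(u-u_0)J}\tilde H_1(u)\longrightarrow0\qquad(u\to\infty).$$
Therefore $\tilde H=0$, and $v_1$ is admissible by Lemma \ref{finite}. Together with Section 5.1, this shows that the solution is a definite determinant solution of order $n$ on the whole half-plane $u\ge\ell$.

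\subsection{Return to the initial line}

By reflection (\ref{refl}), the solution is also a definite determinant solution of order $n'$ for $v\ge\ell$. On the overlap of the two regions, uniqueness gives $n'=n$ and the same function $F$. So $F$ is defined for $T\ge0$ outside the triangle $u,v<\ell$, and in particular for $T\ge2\ell$. Continue it into the triangle by solving (\ref{lin}) backward from $T=2\ell$.

Suppose that $f^+f^-$ vanishes somewhere in the triangle, and let $T'\ge0$ be the largest time at which this happens. For $T>T'$ formula (\ref{det}) coincides with the given solution, by uniqueness. By (\ref{logs}), $\partial_u\partial_v\ln f^\pm$ are then bounded in the part $T>T'$ of the triangle. Integrating from $T=2\ell$, we see that $\ln f^\pm$ stay bounded as $T\downarrow T'$, a contradiction.

Hence $f^\pm$ have no zeros for $T\ge0$, and (\ref{det}) is definite there and equals the given solution. This proves (a)$\Rightarrow$(b) and completes the proof of Theorem \ref{main}. \hfill$\Box$

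\section{Resonant interaction and stability}

\subsection{Outgoing dissipatons}

Consider a global solution from Theorem \ref{main}. Let $b_1<\dots<b_n$ be the $n$ smallest exponents of the right web, with weights $W_k$. Let $c_1<\dots<c_n$ be the $n$ largest exponents of the left web, with weights $W_k'$. By (\ref{logs}), $\rho+\sigma=-2\partial_X\ln(f^+/f^-)$. By (\ref{CB}), $f^+/f^-$ tends to $\prod b_k$ at $X=+\infty$ and to $\prod c_k$ at $X=-\infty$. Thus the mass is fixed by the tails:
\begin{equation}
M=2\sum_{k=1}^n\ln(c_k/b_k).\label{mass}
\end{equation}

Put $Z_k(z)=\prod_{i<k}(z-b_i)\prod_{i>k}(z-c_i)$. If $b_k<c_k$ for all $k$, let $\rho_k,\sigma_k$ be the densities of the dissipaton $[b_k,c_k]$ generated by
$$F^{[k]}=W_kZ_k(b_k)^2e^{\theta(b_k)}+W_k'Z_k(c_k)^2e^{\theta(c_k)} .$$

\begin{thm}\label{resol}
Let the data have dissipaton tails with $b_k<c_k$ for $k=1,\dots,n$, and let the solution be smooth for all $T\ge0$. Then there are $C,\varepsilon>0$ such that
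$$\Big|\rho-\sum_{k=1}^n\rho_k\Big|+\Big|\sigma-\sum_{k=1}^n\sigma_k\Big|\le Ce^{-\varepsilon(T+|X|)},\qquad T\ge0 .$$
\end{thm}

\noindent\emph{Proof.} By Theorem \ref{main} the solution is (\ref{det}), and the Cauchy data of $F$ are those of $F^R$ for $X\ge\ell$ and of $F^L$ for $X\le-\ell$.

At $T=0$ the function $e^{\theta(a)}$ decreases in $a$ for $X>0$ and increases in $a$ for $X<0$. Suppose that the data of a solution $Y$ of (\ref{lin}) are combinations of exponentials with $a\ge b$ for $X\ge\ell$, and with $a\le c$ for $X\le-\ell$. Applying (\ref{comp}) to $C(e^{\theta(b)}+e^{\theta(c)})\pm Y$, we get
\begin{equation}
|Y_m|\le C_m(e^{\theta(b)}+e^{\theta(c)}),\qquad T\ge0 .\label{Y}
\end{equation}

For a set $\Sigma$ of the exponents $b_i,c_i$, let $F^\Sigma$ be the sum of the corresponding terms $W_ie^{\theta(b_i)}$, $W_i'e^{\theta(c_i)}$, and put $Y=F-F^\Sigma$. We cover $T\ge0$ by finitely many sectors, in each of which
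\begin{equation}
|Y_m|\le C_me^{-\varepsilon s}\min_{a\in\Sigma}e^{\theta(a)},\qquad s=T+|X|,\label{YS}
\end{equation}
for a suitable $\Sigma$. Inside the light cone $\theta(a)=2\sqrt{uv}\cosh\ln(a/\zeta)$, where $\zeta=\sqrt{u/v}$. Put $\zeta_k=\sqrt{b_kc_k}$.

(i) On the ray $\zeta=\zeta_k$ take $\Sigma=\{b_1,\dots,b_k,c_k,\dots,c_n\}$. Then (\ref{Y}) holds with some $b,c\in(b_k,c_k)$. On this ray $\theta(b),\theta(c)<\theta(b_k)=\theta(c_k)=\min_\Sigma\theta$.

(ii) On a ray $\zeta_k<\zeta<\zeta_{k+1}$ take $\Sigma=\{b_1,\dots,b_k,c_{k+1},\dots,c_n\}$. Then (\ref{Y}) holds with $b=\min(b_{k+1},\zeta)$ and $c=\max(c_k,\zeta)$. On the logarithmic scale both are strictly closer to $\zeta$ than $b_k$ and $c_{k+1}$ are. So again $\theta(b),\theta(c)<\min_\Sigma\theta$.

In both cases the strict inequalities give (\ref{YS}) in a narrow sector around the ray.

(iii) In a sector $T\ge0$, $u\ge\zeta^2v$ with $\zeta>\zeta_n$, take $\Sigma=\{b_1,\dots,b_n\}$, $b=\min(a_{n+1},c_n)$ and $c=c_n$. The identity
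$$\theta(a)-\theta(a')=(a'-a)\Big(\frac{u}{aa'}-v\Big)$$
shows that $\min_\Sigma\theta=\theta(b_n)$, and that this exceeds $\theta(b)$ and $\theta(c)$ by at least $\varepsilon s$. The opposite outer sector is symmetric. By compactness, finitely many of these sectors suffice.

Expand $\tau_j^{(m)}[F^\Sigma+Y]$ by columns. Each exponential contributes a matrix of rank one, so it occurs at most once in each term. By (\ref{YS}) and (\ref{CB}),
\begin{align*}
\tau_j^{(m)}[F]&=\tau_j^{(m)}[F^\Sigma]\,\big(1+O(e^{-\varepsilon s})\big),&& j\le|\Sigma|,\\
\tau_j^{(m)}[F]&=O\Big(e^{-\varepsilon s}\min_\Sigma e^\theta\prod_\Sigma e^\theta\Big),&& j=|\Sigma|+1 .
\end{align*}
In cases (ii) and (iii), $|\Sigma|=n$ and $\tau_{n-1}^{(m)}=O(\prod_\Sigma e^\theta/\min_\Sigma e^\theta)$. Hence $\rho,\sigma=O(e^{-\varepsilon s})$.

In case (i), the dominant terms of (\ref{CB}) for $\tau_{n-1},\tau_n,\tau_{n+1}$ contain all elements of $\Sigma'=\Sigma\setminus\{b_k,c_k\}$. Decreasing $\varepsilon$ if necessary, we have
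$$\tau_{n-1+j}^{(m)}[F]=\Lambda\Big(\prod_{a\in\Sigma'}a\Big)^m\,\tau_j^{(m)}[F^{[k]}]\,\big(1+O(e^{-\varepsilon s})\big),\qquad j=0,1,2,$$
with $\Lambda>0$ independent of $j$ and $m$. The prefactors cancel in the densities. So $\rho=\rho_k(1+O(e^{-\varepsilon s}))$, and likewise for $\sigma$. Finally, $\rho_k,\sigma_k$ are bounded, and they are $O(e^{-\varepsilon s})$ outside any sector around the ray $\zeta_k$. \hfill$\Box$

\medskip
If both tails belong to the same web, then $b_k=a_k<a_{N-n+k}=c_k$. The theorem then applies both to the perturbed solution and to the web, with the same $\rho_k,\sigma_k$. Combining it with Theorem \ref{main} and (\ref{mass}), we arrive at the following alternative.

\begin{cor}
Let the data of a web with $N-n$ incoming and $n$ outgoing dissipatons be changed smoothly, but otherwise arbitrarily, on a bounded interval. If condition (c) of Theorem \ref{main} holds, the solution exists for all $T\ge0$, and its densities differ from those of the web by $O(e^{-\varepsilon(T+|X|)})$. Otherwise it blows up in finite time. In particular, every such change which alters the mass leads to blow-up.
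\end{cor}

For example, multiplying $p^+$ by $1+\epsilon\chi(X)$, where $\chi\ge0$ is a nonzero smooth function of compact support, produces blow-up for every $\epsilon\ne0$. So every web is unstable. Its stable set among localized perturbations is exactly the family (b).

\subsection{Solutions regular for all times}

The stable perturbations do not survive in the past.

\begin{thm}\label{eternal}
If data with dissipaton tails give a smooth solution for all real $T$, then both tails belong to the same web, and the solution is this web.
\end{thm}

\noindent\emph{Proof.} Continue the function $F$ of Theorem \ref{main} to $T<0$ by (\ref{lin}). It equals $F^L$ for $u\le-\ell/2$, $v\ge\ell/2$, and $F^R$ for $u\ge\ell/2$, $v\le-\ell/2$. The argument of Section 5.4 shows that $f^\pm$ have no zeros. So the solution is definite everywhere, and in particular $F>0$ and $F_v>0$. Hence
$$0<F(u,v)\le F^L(u,\ell/2)\qquad\text{for } u\le-\ell/2,\ v\le\ell/2 .$$
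Thus $Y=F-F^L$ decays exponentially as $u\to-\infty$, uniformly in $v\le\ell/2$. For $u\le-\ell/2$ it satisfies $\partial_uY=\int_{\ell/2}^vY$. On each bounded interval of $v$ this Volterra evolution obeys (\ref{volt}), so $Y=0$ for $u\le-\ell/2$.

By reflection, $F=F^R$ for $v\le-\ell/2$. These two half-planes overlap and cover $T\le-\ell$. Therefore $F=F^L=F^R$. \hfill$\Box$

\section{Conclusions}

We have determined all solutions of the Majorana-Thirring model which have dissipaton tails and are regular for all positive times. They are Hankel determinants of one solution of the tachyonic Klein-Gordon equation, and they can be recognized from the initial data by $n$ explicit B\"acklund steps. The resonant fusion of \cite{PL22}, \cite{P22}, and its analogs with any numbers of dissipatons, therefore persist on families of data with two arbitrary functions. For a localized perturbation of a web, the final dissipatons are unchanged if the data lie in this family, and the solution blows up if they do not.

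Our proof of necessity uses exact tails, and it needs the exponent $a_{n+1}$. It does not cover perturbations which only decay at infinity, or data with vacuum tails. When $b_k\ge c_k$ for some $k$, Theorem \ref{main} still decides global existence, but we have not found the long time behavior. It would also be interesting to interpret the blow-up in terms of the gauge equivalent spin field and the Jackiw-Teitelboim metric.

\end{document}
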